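# The free-fermion Page curve is a sharp ceiling: deficit, universality and fluctuations of eigenstate entanglement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the average eigenstate entanglement entropy of every number-conserving quadratic fermionic Hamiltonian lies below the Page curve of random Gaussian states, at every system size. We determine the deficit up to constant factors, with no assumption on the Hamiltonian. The Page curve is attained if and only if a weak form of single-particle eigenstate thermalization holds. This gives a sharp form of the universality conjecture of Łydżba, Rigol and Vidmar, and it applies to deterministic expander graphs. Under stronger deterministic conditions we find the limiting distribution of the entropy. In particular, we prove the central limit theorem conjectured by Huang and Wei.

## 1. Introduction

### 1.1 Setting

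Consider a Hamiltonian $\sum \mathsf h_{xy}c_x^\dagger c_y$ on $N$ sites, an orthonormal eigenbasis $\psi_1,\dots,\psi_N$ of $\mathsf h$, and a subsystem $\Lambda$ of $fN$ sites. The matrix
$$P_{kl}=\sum_{x\in\Lambda}\overline{\psi_k(x)}\psi_l(x)$$
is an orthogonal projection of rank $fN$. The many-body eigenstates are indexed by occupation numbers $n_k\in\{0,1\}$. With $D=\operatorname{diag}(n_k)$, their entanglement entropy is (see [3])
$$S=\operatorname{Tr}h(PDP),\qquad h(x)=-x\log x-(1-x)\log(1-x).$$

We write $\mathbb E$ for the average over independent Bernoulli$(\nu)$ occupations. For $\nu=1/2$ this is the average over all $2^N$ eigenstates. We write $\mathbb E_p$ for the average over the eigenstates with $p$ particles.

The Page curve is
$$s(f,\nu)=f\,h(\nu)-f-(1-f)\log(1-f)\qquad(f\le\nu\le1/2),\tag{1}$$
extended by the symmetries $f\leftrightarrow1-f$, $\nu\leftrightarrow1-\nu$ and $f\leftrightarrow\nu$.

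### 1.2 Previous results

**Haar-random eigenvectors.** The mean entropy is known exactly, with leading term $Ns(f,\nu)$ [2, 3, 4]. Huang and Wei [1] computed the exact variance. At fixed particle number, with $f\le\nu\le1/2$, it converges to
$$V(f,\nu)=f+f^2+\log(1-f)+f(1-f)\nu(1-\nu)\log^2\tfrac{1-\nu}{\nu}+f^2(2\nu-1)\log\tfrac{1-\nu}{\nu},\tag{2}$$
a limit found in [3]. They conjectured that the fluctuations are Gaussian. Central limit theorems are known for smooth statistics of Jacobi ensembles [9], but $h$ is not smooth at the endpoints of $[0,1]$.

**Individual Hamiltonians.** Vidmar, Hackl, Bianchi and Rigol [6] bounded the average entropy of translation-invariant models using low moments. Łydżba, Rigol and Vidmar [5] conjectured that the random-matrix values of the von Neumann and second Rényi entropies hold for all quadratic Hamiltonians with single-particle quantum chaos, with or without pairing terms.

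The strongest general theorem I know is due to Kunisky [7], who proved a conjecture of Haikin, Zamir and Gavish [8]. If $\max_{k,l}|P_{kl}-f\delta_{kl}|\le N^{-1/2+o(1)}$, then the spectral measure of $PDP$ converges to the Wachter law, which is its limit for Haar-random $P$. This gives $\mathbb ES=Ns+o(N)$ when the entries are nearly as small as possible. It gives no converse.

### 1.3 New results

Put $A=P-f$ and
$$\Delta=\Delta(A)=\sum_k|A_{kk}|^2+\sum_{k,l}|A_{kl}|^4 .$$
Throughout, $f,\nu\in[\kappa,1-\kappa]$. Positive constants $c,C$ depend only on $\kappa$ unless stated otherwise. Since $\sum|A_{kl}|^2=Nf(1-f)$, we always have $c\le\Delta\le CN$.

**Theorem 1 (ceiling and deficit).** For every $N$ and every orthogonal projection $P$ of rank $fN$,
$$c\,\Delta\ \le\ Ns(f,\nu)-\mathbb ES\ \le\ C\,\Delta .$$
If $p=\nu N$ is an integer, then $c\Delta-C\le Ns(f,\nu)-\mathbb E_pS\le C\Delta$.

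Since $P$ is arbitrary, the theorem also covers a random occupation state evolved by any number-conserving free-fermion dynamics.

In asymptotic statements, $f$ and $\nu$ may depend on $N$ and are assumed to converge.

**Corollary 2 (exact criterion for universality).** The following are equivalent:

- (a) $\Delta=o(N)$.
- (b) $\mathbb ES=Ns(f,\nu)+o(N)$.
- (c) The spectral measure of $PDP$ converges in probability to the Wachter law.

Condition (a) says that $\max_l|A_{kl}|\to0$ for all but $o(N)$ indices $k$. This is eigenstate thermalization for the observable $1_\Lambda$, with no rate required. It does not involve $\nu$. So attaining the Page curve at one filling forces the random-matrix value of every Rényi entropy density of positive order, at every filling.

**Corollary 3 (examples).**

1. Let $\mathsf h$ be the adjacency matrix of a $(q+1)$-regular graph, with $q\ge2$ fixed and girth tending to infinity. Suppose all eigenvalues but one have modulus at most $(1-\epsilon)(q+1)$, for a fixed $\epsilon>0$. Then (a)–(c) hold for every eigenbasis and every subsystem.
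2. Let $\mathsf h$ be a real or complex Wigner matrix as in [10]. For every $\epsilon>0$, we have $0<Ns-\mathbb ES\le N^\epsilon$ with probability tending to one.
3. For plane waves on a ring and an interval $\Lambda$, we have $Ns-\mathbb ES\ge cN$.

For Hamiltonians with pairing terms, let $P$ be the real $2N\times2N$ projection onto the Majorana operators of $\Lambda$, written in the basis of normal modes. Then $S=\frac12\operatorname{Tr}h(PDP)$, where $D=\bigoplus_k\big(\frac12+(n_k-\frac12)\sigma_y\big)$. Define $\Delta$ as before, with $|A_{kl}|$ the Frobenius norm of a $2\times2$ block.

**Theorem 4 (pairing).** If $\Delta=o(N)$, then (b) and (c) hold with $\nu=1/2$.

The ceiling itself needs number conservation. For $f\le1/2$, coupling each Majorana operator of $\Lambda$ to its own partner outside $\Lambda$ gives $S=fN\log2>Ns(f,1/2)$.

For fluctuations we return to the number-conserving case. Put $\hat A=A/\sqrt{f(1-f)}$, $B=(|\hat A_{kl}|^2)$ and $B^\#=(\hat A_{kl}^2)$. Let $J$ be the matrix with all entries $1/N$. For some finite $x_2,x_4$ and some $\omega\in\{0,1\}$, assume
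$$\begin{gathered}\max_{k,l}|\hat A_{kl}|\le N^{-1/2+o(1)},\qquad \sum_k\hat A_{kk}^2\to x_2,\qquad\sum_{k,l}|\hat A_{kl}|^4\to x_4,\\ \|B-J\|\to0,\qquad\|B^\#-\omega J\|\to0.\end{gathered}\tag{E}$$
For example, the projections of real equiangular tight frames satisfy (E) with $(x_2,x_4,\omega)=(0,1,1)$.

Let $g_1,g_2,\dots$ be independent Gaussians with the following parameters:

- The variances are $x_2$ for $j=1$, $2(x_4-1)$ for $j=2$, and $(1+\omega)j$ for $j\ge3$.
- The means are $x_2-1$ for $j=2$, $x_4-2$ for $j=4$, $\omega$ for even $j\ge6$, and $0$ for odd $j$.

Put $\mathcal G=\sum_j\alpha_jg_j$, where the coefficients $\alpha_j(f,\nu)=O(j^{-3})$ are given in (19).

**Theorem 5 (fluctuations for a single Hamiltonian).** Assume (E). Over the eigenstates with $\nu N$ particles,
$$S-Ns(f,\nu)\Rightarrow\mathcal G .$$
Over all $2^N$ eigenstates,
$$S-Ns(f,\tfrac12)\Rightarrow\mathcal G-\tfrac12\min(f,1-f)\,\zeta^2,$$
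where $\zeta$ is an independent standard Gaussian.

**Corollary 6 (the Huang–Wei conjecture).** For Haar-random Gaussian states with fixed particle number and $0<f\le\nu\le1/2$, the standardized entropy converges to a standard Gaussian. Moreover, $\operatorname{Var}\mathcal G=V(f,\nu)$ for the unitary values $(x_2,x_4,\omega)=(1,2,0)$, and $\operatorname{Var}\mathcal G=2V(f,\nu)$ for the orthogonal values $(2,3,1)$.

The conjecture in [5] has no formal definition of chaos. Corollary 2 identifies the eigenvector property it needs. I do not prove that property for the three-dimensional Anderson model, and I do not verify (E) for non-Gaussian Wigner matrices.

**Method.** We write the deficit as an integral of Jensen gaps of a determinant with mean one. This step is related to the expected characteristic polynomials of [12]. The upper bound on the deficit uses a Lyapunov function for random Schur complements, in the spirit of the stochastic characteristics of [13]. The traces used in Section 7 also appear in [7].

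## 2. An exact formula

Write $\bar f=1-f$, $\bar\nu=1-\nu$ and $\sigma^2=f\bar f\nu\bar\nu$. Define
$$w_+=\frac1{\max(f\bar\nu,\bar f\nu)},\quad w_-=\frac1{\max(f\nu,\bar f\bar\nu)},\quad I=(-w_-,w_+),\quad d\mu=(w^{-2}-\sigma^2)\,dw .$$
Then $1<w_\pm\le1/\sigma$. For $\pm w>0$ put $y=|w|/w_\pm$. The function
$$t(w)=\frac{(1-wf\bar\nu)(1-w\bar f\nu)}w=\frac{(1+wf\nu)(1+w\bar f\bar\nu)}w-1$$
maps $I\setminus\{0\}$ bijectively onto $\mathbb R\setminus[-1,0]$, and $|dt|=d\mu$. Put $\ell(w)=\log(1+1/t)$ and
$$Z(w)=\det\big(1+w(D-\nu)A\big).$$

**Lemma 7.** Let $P,D$ be any orthogonal projections on $\mathbb C^N$ with $\operatorname{Tr}P=fN$. Then $Z>0$ on $I$, and
$$\operatorname{Tr}h(PDP)=Ns(f,\nu)+b(f,\nu)(\operatorname{Tr}D-\nu N)+\int_I\big[\log Z-\ell\operatorname{Tr}(AD)\big]d\mu,\tag{3}$$
where $b$ depends only on $f,\nu$ and $b(f,1/2)=0$.

*Proof.* For $i,j\in\{0,1\}$ put $\ell_{ij}=\log(1+w(i-f)(j-\nu))$. Then $\ell=\ell_{11}+\ell_{00}-\ell_{10}-\ell_{01}$, and
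$$1+w(D-\nu)A=\big(1-fw(D-\nu)\big)\Big[(1-P)+e^{\ell_{10}-\ell_{00}}(1+D/t)P\Big].\tag{4}$$
The bracket is block triangular with respect to $P$, with positive definite diagonal blocks. So $Z>0$. Put $M=PDP$, take determinants, and use $\operatorname{Tr}M=\operatorname{Tr}(AD)+f\operatorname{Tr}D$. This gives
$$\log\det(1+M/t)-\ell\operatorname{Tr}M=N\phi-(\operatorname{Tr}D-\nu N)\chi+\log Z-\ell\operatorname{Tr}(AD),\tag{5}$$
where
$$\phi=-(f\nu\ell_{11}+f\bar\nu\ell_{10}+\bar f\nu\ell_{01}+\bar f\bar\nu\ell_{00}),\qquad\chi=f(\ell_{11}-\ell_{10})+\bar f(\ell_{01}-\ell_{00}).$$
Both $\phi$ and $\chi$ are $O(w^2)$ at zero and are $\mu$-integrable. For $\nu=1/2$, the interval $I$ is symmetric and $\chi$ is odd.

Next,
$$h(x)=\int_{\mathbb R\setminus[-1,0]}\big[\log(1+x/t)-x\log(1+1/t)\big]dt,$$
because both sides vanish at $0$ and $1$ and have the same second derivative. So (3) follows by integrating (5), once we show $\int\phi\,d\mu=s(f,\nu)$.

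This integral has the three symmetries of $s$, so assume $f\le\nu\le1/2$. We have $\phi'=\sigma^2(1-\sigma^2w^2)/(wt(1+t))$. Integration by parts gives
$$\int_0^{w_+}\phi\,d\mu=\sigma^2\int_0^{w_+}\Big(\frac1{1+wf\nu}+\frac1{1+w\bar f\bar\nu}-1\Big)dw=-\bar f\bar\nu\log\bar f-f\nu\log\nu-f\bar\nu .$$
The integral over $(-w_-,0)$ is the same with $\nu$ and $\bar\nu$ exchanged. The sum is (1). ∎

When $D=\operatorname{diag}(n_k)$, the determinant $Z$ is affine in each centred variable $d_k=n_k-\nu$. So $\mathbb EZ=1$. Also $\mathbb E\operatorname{Tr}(AD)=\nu\operatorname{Tr}A=0$. By (3) and Jensen's inequality,
$$Ns(f,\nu)-\mathbb ES=\int_IG\,d\mu,\qquad G(w):=-\mathbb E\log Z(w)\ge0.\tag{6}$$
This already proves that the Page curve is a ceiling.

## 3. The deficit is at least $c\Delta$

Put $H=H(w)=A(1+w(D-\nu)A)^{-1}$, which is Hermitian for $w\in I$. Then
$$(\log Z)'=\sum_jd_jH_{jj},\qquad H'=-\sum_jd_jHe_je_j^*H .$$

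A superscript $j$ denotes the effect of flipping $n_j$. Put $\varepsilon_j=1-2n_j$ and $\rho_j=Z/Z^j=(1+w\varepsilon_jH_{jj})^{-1}>0$. The rank-one update formula gives
$$H^j=H-w\varepsilon_j\rho_jHe_je_j^*H,\qquad H^je_j=\rho_jHe_j .$$
For any function $F$ of the occupations,
$$\mathbb E[d_jF]=\nu\bar\nu\,\mathbb E[\varepsilon_j(F^j-F)].\tag{7}$$
Consequently,
$$G'(w)=\nu\bar\nu\,w\sum_j\mathbb E\rho_jH_{jj}^2,\tag{8}$$
$$\mathbb EH'=-\nu\bar\nu\,\mathbb E\big[H\operatorname{diag}\big(\varepsilon_j(\rho_j^2-1)\big)H\big],\tag{9}$$
$$\mathbb E[d_lH_{kk}]=-\nu\bar\nu\,w\,\mathbb E\rho_l|H_{kl}|^2.\tag{10}$$

For $|w|\le1/4$ we have $\|H\|\le4/3$ and $3/4\le\rho_j\le3/2$. Put $m(w)=\sum_j\mathbb EH_{jj}^2$ and $G_0=G(1/8)$. By (8),
$$\int_0^{1/8}w\,m(w)\,dw\le CG_0 .$$
So there is $w_0\in[1/16,1/8]$ with $m(w_0)\le CG_0$. Put $\bar H=\mathbb EH(w_0)$.

By (9), $\|\mathbb EH'\|_F\le Cw\sqrt{m(w)}$. Since $H(0)=A$, Cauchy–Schwarz gives $\|A-\bar H\|_F^2\le CG_0$. Hence $\Delta(A-\bar H)\le CG_0$.

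By (10), $|\mathbb E\,d_lH_{kk}|\ge c|\bar H_{kl}|^2$ at $w_0$. Bessel's inequality for the orthogonal family $(d_l)$ gives $\sum_l|\bar H_{kl}|^4\le C\,\mathbb EH_{kk}^2$. Hence $\Delta(\bar H)\le Cm(w_0)\le CG_0$.

Together these give $\Delta(A)\le CG_0$. By (8), $G$ is nondecreasing for $w>0$, so
$$\int_{1/8}^{1/4}G\,d\mu\ge c\Delta.\tag{11}$$
With (6), this proves the lower bound for $\mathbb E$.

## 4. The deficit is at most $C\Delta$

### 4.1 Schur complements

Call a Hermitian matrix $A$ of any size *admissible* if $-f\le A\le\bar f$. Put $\mathcal J=(-1/\bar f,1/f)$. For $z\in\mathcal J$ we have $1+zA_{jj}>0$. Let $A^{(j,z)}$ be the matrix
$$A-\frac z{1+zA_{jj}}Ae_je_j^*A$$
with row and column $j$ deleted. Then
$$\det(1+\operatorname{diag}(z_k)A)=(1+z_jA_{jj})\det\big(1+\operatorname{diag}(z_k)_{k\ne j}\,A^{(j,z_j)}\big).\tag{12}$$

The matrix $A^{(j,z)}$ is again admissible. For $z>0$ the upper bound is clear, and $A^{(j,z)}+f$ is a Schur complement of $A+f+(1/z-f)e_je_j^*\ge0$. The case $z<0$ is symmetric.

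For admissible $A$, put $B_{kl}=|A_{kl}|^2/(f\bar f)$ and
$$X=\operatorname{Tr}B,\qquad Y=\operatorname{Tr}B^2,\qquad W=\operatorname{Tr}B^4,\qquad\Phi(A)=X+2Y+18W .$$
The inequality $(A+f)(\bar f-A)\ge0$ gives
$$\sum_lB_{kl}\le1+C|A_{kk}|.\tag{13}$$
In particular $\|B\|\le C$ and $\Phi\le C\Delta$.

**Lemma 8.** There is $\lambda=\lambda(\kappa)\in(0,\kappa/2]$ with the following property. Let $A$ be an admissible $n\times n$ matrix with all $|A_{kl}|\le\lambda$. Let $\xi\in\mathcal J$ be a centred random variable with $f\bar f\,\mathbb E\xi^2\le v$, where $1/4\le v\le1$. If $j$ is uniform and independent of $\xi$, then
$$\mathbb E\,\Phi(A^{(j,\xi)})\le\Big(1+\frac{2v-3/4}n\Big)\Phi(A).$$

*Proof.* Rescale $A$ by $(f\bar f)^{-1/2}$ and $\xi$ by $(f\bar f)^{1/2}$. Then $B_{kl}=|A_{kl}|^2$, $\|A\|\le C$ and $\mathbb E\xi^2\le v$. By (13), $\|B\|\le1+C\lambda$. Write $\mathrm{err}$ for any term that is $O(\lambda(X+Y))$.

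Put $a_j=A_{jj}$, $u_j=Ae_j$, $b_j=Be_j$ and $\theta_j=\xi/(1+\xi a_j)$. Then
$$|\theta_j|\le C,\qquad|\mathbb E\theta_j|\le(v+C\lambda)|a_j|,\qquad\mathbb E\theta_j^2\le v+C\lambda,$$
and $\|b_j\|\le C\lambda$, $\sum_j\|b_j\|^2=Y$.

We first update $A$ to $A-\theta_ju_ju_j^*$, which multiplies column $j$ by $1-\theta_ja_j$. We then delete index $j$. Let $\delta X,\delta Y,\delta W$ be the expected changes, summed over $j$.

*The term $X$.* Directly,
$$\delta X=-2\sum_{j,k}a_kB_{kj}\mathbb E\theta_j+\sum_j\mathbb E\theta_j^2\|b_j\|^2-\sum_j\mathbb E(1-\theta_ja_j)^2a_j^2\le(2v-1)X+Y+\mathrm{err}.$$

*The update of $B$.* The update replaces $B$ by $\widetilde B=B+F_j$, where
$$F_j=-2\theta_jR_j+\theta_j^2b_jb_j^T,\qquad R_j=\operatorname{Re}\big(\operatorname{diag}(u_j)^*A\operatorname{diag}(u_j)\big),$$
and the real part is taken entrywise. We have
$$\|R_j\|\le C\lambda^2,\qquad\|R_j\|_F^2\le(B^3)_{jj}\le C\|b_j\|^2,\qquad\|BR_j\|_F\le C\lambda\|B\operatorname{diag}(u_j)\|_F .$$
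Also $\sum_j\|B\operatorname{diag}(u_j)\|_F^2\le CY$ by (13). Therefore
$$\|F_j\|\le C\lambda^2,\qquad\sum_j\mathbb E\|F_j\|_F^2\le4v\operatorname{Tr}B^3+\mathrm{err},\qquad\sum_j\mathbb E\|BF_j\|_F^2=\mathrm{err}.\tag{14}$$

The matrix $\sum_j\mathbb E\theta_j\,u_ju_j^*=A\operatorname{diag}(\mathbb E\theta_j)A$ has Frobenius norm at most $C\sqrt X$. Since the entries of $A$ are $O(\lambda)$, it follows that $\|\sum_j\mathbb E\theta_jR_j\|_F\le C\lambda\sqrt X$. So for $r=1,3$,
$$\sum_j\mathbb E\operatorname{Tr}(B^rF_j)\le v\operatorname{Tr}B^{r+2}+\mathrm{err}.\tag{15}$$

*The term $Y$.* By (14) and (15), the update contributes at most $6\operatorname{Tr}B^3+\mathrm{err}$. The deletion removes $2\|\widetilde Be_j\|^2-\widetilde B_{jj}^2$, which sums to $2Y+\mathrm{err}$. Since $6x^3\le x^2+9x^4$ for real $x$,
$$\delta Y\le-Y+9W+\mathrm{err}.$$

*The term $W$.* Expanding the fourth power,
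$$\operatorname{Tr}\widetilde B^4=W+4\operatorname{Tr}(B^3F_j)+O\big(\|BF_j\|_F^2+\|F_j\|\,\|F_j\|_F^2\big).$$
So the update contributes at most $4v\operatorname{Tr}B^5+\mathrm{err}\le4vW+\mathrm{err}$.

The deletion removes the closed walks of length four that visit $j$. Their weights are nonnegative. By Bonferroni's inequality, their total weight is at least
$$4(\widetilde B^4)_{jj}-4\widetilde B_{jj}(\widetilde B^3)_{jj}-2\big((\widetilde B^2)_{jj}\big)^2\ge4(B^4)_{jj}-C\lambda\|b_j\|^2 .$$
Here we used $\widetilde Be_j=(1-\theta_ja_j)^2b_j$ and $\|F_j\|\le C\lambda^2$. Thus
$$\delta W\le4(v-1)W+\mathrm{err}.$$

Adding the three estimates, and using $1/4\le v\le1$,
$$\delta\Phi\le(2v-1)X-Y+(72v-54)W+\mathrm{err}\le(2v-1+C\lambda)\Phi .$$
Choose $\lambda$ so that $C\lambda\le1/4$. ∎

### 4.2 Removing the smallness assumption

Let $\xi$ be centred and take finitely many values in $\mathcal J$. Then $f\bar f\,\mathbb E\xi^2\le1$, because $(1/f-\xi)(\xi+1/\bar f)\ge0$. Put
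$$L=\mathbb E\xi^2+\max_{-f\le a\le\bar f}\mathbb E[-\log(1+\xi a)].$$
Let $z\in\mathbb R^n$ vanish on a uniformly random set of $q$ coordinates, and let its other coordinates be independent copies of $\xi$. Define
$$\Gamma_q(A)=-\mathbb E\log\det(1+\operatorname{diag}(z)A).$$

**Proposition 9.** For every admissible $n\times n$ matrix $A$,
$$\Gamma_q(A)\le\lambda^{-4}L\Big(\frac{n+1}{q+1}\Big)^{3/2}\Phi(A).$$
If $f\bar f\,\mathbb E\xi^2\le1/4$, then $\Gamma_q(A)\le\lambda^{-4}L\,\Phi(A)$.

*Proof.* Take $v=1$ in the first case and $v=1/4$ in the second. Put
$$K_q=\lambda^{-4}L,\qquad K_n=\Big(1+\frac{2v-1/2}n\Big)K_{n-1}.$$
We prove $\Gamma_q\le K_n\Phi$ by induction on $n\ge q$. The case $n=q$ is trivial.

Suppose row $j$ has an entry of modulus greater than $\lambda$. Let $A^\circ$ be $A$ with row and column $j$ set to zero. This matrix is admissible, and $\Phi(A^\circ)\le\Phi(A)-\lambda^4$. Eliminating all other indices by (12) gives
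$$\det(1+\operatorname{diag}(z)A)=(1+z_ja)\det(1+\operatorname{diag}(z)A^\circ),$$
where $a\in[-f,\bar f]$ does not depend on $z_j$. Hence
$$\Gamma_q(A)\le\Gamma_q(A^\circ)+L\le\Gamma_q(A^\circ)+K_n\big(\Phi(A)-\Phi(A^\circ)\big).$$
By repeating this step, we may assume that all entries have modulus at most $\lambda$.

Now eliminate a uniformly chosen index outside the random $q$-set. Use (12), Lemma 8, and the bound $-\log(1+x)\le-x+x^2$ for $|x|\le1/2$. This gives
$$\Gamma_q(A)\le\frac Ln\Phi(A)+K_{n-1}\Big(1+\frac{2v-3/4}n\Big)\Phi(A)\le K_n\Phi(A),$$
because $L\le K_{n-1}/4$.

For $v=1/4$ the sequence $K_n$ is constant. For $v=1$, use $1+\frac3{2n}\le(1+\frac1n)^{3/2}$. ∎

### 4.3 Conclusion

We claim that
$$G(w)\,(w^{-2}-\sigma^2)\le C\Delta\,(1-y)^{-2/3}\qquad(w\in I\setminus\{0\}).\tag{16}$$
The right side is integrable, so (6) then gives the upper bound for $\mathbb E$. By the symmetry $D\to1-D$ we may take $w>0$.

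For $w\le1/2$, apply the second part of Proposition 9 with $\xi=wd_1$ and $q=0$. Then $L\le Cw^2$, which gives (16).

For $w>1/2$, we replace $z_k=wd_k$ by a sparser variable $z_k'$, independently for each $k$:

- If $n_k=1$, let $z_k'=\sqrt y/f$ with probability $wf\bar\nu/\sqrt y$, and $z_k'=0$ otherwise.
- If $n_k=0$, let $z_k'=-\sqrt y/\bar f$ with probability $w\bar f\nu/\sqrt y$, and $z_k'=0$ otherwise.

Both probabilities are at most $\sqrt y$, and $\mathbb E[z_k'\mid z_k]=z_k$. The variable $z_k'$ is nonzero with probability $\tau=w\nu\bar\nu/\sqrt y$. Given that it is nonzero, it has a centred law on $\mathcal J$ with $L\le C(1+|\log(1-y)|)$.

The determinant is affine in each coordinate, so conditional Jensen gives $G(w)\le\mathbb E\,\Gamma_q(A)$ with $q\sim\operatorname{Bin}(N,1-\tau)$. We have
$$\mathbb E\frac{(N+1)(N+2)}{(q+1)(q+2)}\le(1-\tau)^{-2}.$$
So Proposition 9 yields $G(w)\le CL\Delta(1-\tau)^{-3/2}$.

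Finally, $\tau=\sqrt y\,\min(\nu/f,\bar\nu/\bar f)$, so $1-\tau\ge c(1-y+|f-\nu|)$. On the other hand,
$$1-\sigma^2w^2\le2(1-y)+(1-\sigma^2w_+^2)=2(1-y)+w_+|f-\nu|\le C(1-\tau).$$
The left side of (16) is therefore at most $CL\Delta(1-y)^{-1/2}$. This proves (16).

## 5. Fixed particle number

Fix $\nu=p/N$ and put $\gamma(r)=\mathbb E_r\log Z(w)$. By (3),
$$Ns-\mathbb E_pS=-\int_I\gamma(p)\,d\mu .$$

If $j\ne k$ and $n_j=n_k$, a rank-two update gives
$$\frac{Z^{jk}Z}{Z^jZ^k}=1-w^2\rho_j\rho_k|H_{jk}|^2 .$$
The second difference $\gamma(r+1)-2\gamma(r)+\gamma(r-1)$ is the average logarithm of this ratio. We may average either over two empty modes of an $(r-1)$-particle state or over two occupied modes of an $(r+1)$-particle state.

In particular, $\gamma$ is concave. Averaging over the binomial particle number gives
$$-\gamma(p)\le G(w).\tag{17}$$
With (16), this proves the upper bound for $\mathbb E_p$.

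Let $|w|\le1/4$. One of the two averages runs over at least $N^2/4$ ordered pairs, and $\|H\|_F^2\le2N$. So the second differences are at least $-Cw^2/N$. The binomial variance is at most $N/4$, and hence $-\gamma(p)\ge G(w)-Cw^2$.

For larger $|w|$ we use
$$\mathbb E_pZ\le C(1-\sigma^2w^2)^{-1/2}.\tag{18}$$
To prove this, note that independence of the rows gives
$$\mathbb E\big[Z\,x^{\operatorname{Tr}D}\big]=\det\big(1+(x-1)(\nu+w\nu\bar\nu A)\big).$$
The eigenvalues of $\nu+w\nu\bar\nu A$ lie in $(0,1)$. So under the measure with density $Z$, the particle number is a sum of independent Bernoulli variables. Its variance is $N\nu\bar\nu(1-\sigma^2w^2)$. Every atom of such a sum is at most an absolute constant divided by its standard deviation. Dividing by $\mathbb P(\operatorname{Tr}D=p)\ge cN^{-1/2}$ proves (18).

Since $\log Z\le Z$, we get $\int_{|w|>1/4}\gamma(p)\,d\mu\le C$. With (11), this gives $Ns-\mathbb E_pS\ge c\Delta-C$. Theorem 1 is proved. ∎

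## 6. Universality

### 6.1 A stability lemma

The next lemma covers both settings. Write $D-\nu=\sum_jd_jE_j\Xi E_j^*$, where $E_j$ is the inclusion of block $j$. Without pairing, $\Xi=1$. With pairing, $\Xi=\sigma_y$ and $\nu=1/2$.

**Lemma 10.** Let $I_0\subset I$ be a compact interval containing $0$. On a convex complex neighbourhood $\Omega$ of $I_0$,
$$\|H\|\le C,\qquad\mathbb E\Delta(H)\le C\Delta(A),\qquad|\mathbb E\log Z|\le C|w|^2\Delta(A).$$
Here $\Omega$ and $C$ depend on $I_0$, but not on $N$ or $P$.

*Proof.* The factorization (4) bounds $(1+w(D-\nu)A)^{-1}$ on $I_0$, for every configuration. A Neumann series extends the bound to a thin rectangle $\Omega$.

Put $U_j=HE_j\Xi E_j^*H$, so that $H'=-\sum d_jU_j$. The resolvent identity gives
$$H^jE_j=HE_j(1-w\varepsilon_j\Xi H^j_{jj}),\qquad E_j^*H^j=(1-w\varepsilon_jH^j_{jj}\Xi)E_j^*H .$$
This has two consequences:

- The $(k,l)$ blocks of $H^j-H$ and of $U_j^j$ are $O(|H_{kj}||H_{jl}|)$.
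- $U_j^j-U_j=HE_j\Theta_jE_j^*H$, with $|\Theta_j|\le C|H_{jj}|$.

Differentiate along a ray from $0$ with unit direction $\eta$, and apply (7). The derivative of $\mathbb E\Delta(H)$ is
$$-\nu\bar\nu\,\mathbb E\sum_j\varepsilon_j\Big\{\big(\nabla\Delta(H^j)-\nabla\Delta(H)\big)[\eta U_j^j]+\nabla\Delta(H)[\eta HE_j\Theta_jE_j^*H]\Big\}.$$

Put $\beta_{kl}=|H_{kl}|^2$. This matrix has bounded row and column sums. The first terms sum to at most
$$C\sum_{j,k}\beta_{kj}\beta_{jk}+C\sum_{j,k,l}(\beta_{kl}+\beta_{kj}\beta_{jl})\beta_{kj}\beta_{jl}\le C\|\beta\|_F^2\le C\Delta(H).$$
The second terms sum to at most $C\|\nabla\Delta(H)\|_F\big(\sum_j|H_{jj}|^2\big)^{1/2}\le C\Delta(H)$. Grönwall's inequality gives the second claim.

Finally, (7) gives $|\mathbb E(\log Z)'|\le C|w|\sum_j\mathbb E|H_{jj}|^2$. This gives the third claim. ∎

### 6.2 Proofs of Corollary 2 and Theorem 4

Theorem 1 gives (a)⇔(b) in the number-conserving case.

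Assume (a), with or without pairing. By Lemma 10 and (5), for each $t>0$ the quantity $\mathbb E\log\det(1+M/t)$, divided by the dimension, has a limit that does not depend on $P$. Flipping one occupation changes the logarithm by $O_t(1)$, so the convergence also holds in probability. These transforms determine a probability measure on $[0,1]$. Haar projections satisfy (a) (see Section 7.4), so the limit is the Wachter law. This proves (c).

The Haar case also shows that the integral of $h$ against the Wachter law is $s(f,\nu)$. Since $h$ is continuous, (c) implies (b) in both settings. ∎

### 6.3 Proof of Corollary 3

For item 2, Cipolloni, Erdős and Schröder [10] prove that $\max|A_{kl}|\le N^{-1/2+\epsilon}$ with probability tending to one, for every $\epsilon>0$. For item 3, $|A_{k,k+1}|\ge\sin(\pi f)/\pi$. In both cases, apply Theorem 1.

For item 1, let $a=1_\Lambda-f$, and let $\lambda_k$ be the eigenvalues of $\mathsf h$. Let $\varphi_r$ be the orthonormal polynomials of the Kesten–McKay law, and let $N_r$ be the size of a sphere of radius $r$ in the $(q+1)$-regular tree. We use three standard facts:

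- When the girth exceeds $2r$, the matrix $\sqrt{N_r}\,\varphi_r(\mathsf h)$ is the indicator of distance $r$.
- $|\varphi_r|\le C(r+1)$ on $[-2\sqrt q,2\sqrt q]$, and this interval contains all but $o(N)$ eigenvalues.
- The spherical function $\varphi_r/\sqrt{N_r}$ decays exponentially in $r$, uniformly on $|\lambda|\le(1-\epsilon)(q+1)$.

The quantum ergodicity theorem of Anantharaman and Le Masson [11] applies to any kernel $K$ with bounded entries supported at a fixed distance $r$. It states that, in mean square over $k$,
$$\langle\psi_k,K\psi_k\rangle-\frac{\varphi_r(\lambda_k)}{N\sqrt{N_r}}\sum_{x,y}K(x,y)\to0 .$$
Apply it to $K=a\,\varphi_r(\mathsf h)\,a$, and put $m_k=\sum_l|A_{kl}|^2\delta_{\lambda_l}$. We obtain
$$\int\varphi_r\,dm_k-c_r\varphi_r(\lambda_k)\to0,\qquad c_r=\frac{\langle a,\varphi_r(\mathsf h)a\rangle}{N\sqrt{N_r}} .$$
Since $a$ is orthogonal to the constants, $c_r$ decays exponentially, uniformly in $N$.

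By a diagonal argument, there is a set of $N-o(N)$ indices on which $|\lambda_k|\le2\sqrt q$ and the convergence is uniform for each $r$. Any weak limit of the measures $m_k$ along this set has square-summable coefficients in the basis $\varphi_r$. It therefore has an $L^2$ density with respect to the Kesten–McKay law, and so has no atoms. Hence $\max_l|A_{kl}|\to0$ uniformly on this set, and $\Delta=o(N)$. ∎

## 7. Fluctuations

The coefficients in Theorem 5 are
$$\alpha_1=\sigma\int_I(w-\ell)\,d\mu,\qquad\alpha_j=\frac{(-1)^{j+1}\sigma^j}j\int_Iw^j\,d\mu\quad(j\ge2).\tag{19}$$
Assume (E), so that $\Delta=O(1)$. We start in the Bernoulli ensemble.

### 7.1 Polynomial statistics

Put $\hat d_k=d_k/\sqrt{\nu\bar\nu}$, $\zeta_N=N^{-1/2}\sum\hat d_k$ and $T_j=\operatorname{Tr}(\operatorname{diag}(\hat d)\hat A)^j$. Let $c_j=j/2$ for even $j$ and $c_j=0$ for odd $j$.

**Lemma 11.** Jointly, $\zeta_N^2\Rightarrow\zeta^2$ and $T_j\Rightarrow g_j+c_j\zeta^2$.

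*Proof.* The matrices $B-J$ and $B^\#-\omega J$ have bounded Frobenius norm and operator norm tending to zero. Hence $\operatorname{Tr}B^L\to1$ and $\operatorname{Tr}(B^\#)^L\to\omega$ for $L\ge3$, and $\|B^3-J\|_F\to0$. So $Q=\hat d^{\,T}B^3\hat d$ satisfies $Q-\zeta_N^2\to0$ in $L^2$. The proposed limit is determined by its moments. It therefore suffices to find the limiting joint cumulants of $Q$ and the $T_j$.

Represent $T_j$ by a directed cycle with $j$ marked vertices. Represent $Q$ by a path of three antiparallel double edges, with its two ends marked. Edges carry entries of $\hat A$, and marked vertices carry factors $\hat d$.

By the formula for cumulants of products, a joint cumulant is a sum over the partitions of the marked vertices whose quotient graph is connected. Each term is a product of cumulants of $\hat d_1$, one for each block, times the unrestricted sum over vertex labels of the product of the edge entries. Singleton blocks contribute zero. So every quotient vertex has degree at least four.

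A graph with $v$ vertices and $e$ edges contributes at most $N^{v-e/2+o(1)}$. Only 4-regular graphs, which come from pairings, can therefore survive. Suppose two distinct vertices are joined by exactly one edge. Summing over their labels first, and using $\|\hat A\|\le C$, gains a factor $N^{-1/2}$. The remaining graphs are these:

| Graph | Limit |
|---|---|
| One vertex with two loops | $x_2$ |
| Two vertices joined by four edges | $x_4$ |
| Doubled path with a loop at each end | $0$ |
| Doubled cycle of length $\ge3$, antiparallel edges | $1$ |
| Doubled cycle of length $\ge3$, parallel edges | $\omega$ |

The path has value $a^TB^La$ with $a=(\hat A_{kk})$. This tends to zero because $Ja=0$. Mixed orientations do not occur, because in-degrees equal out-degrees.

We now count pairings. At each vertex of an antiparallel cycle, either both passages go straight or both reverse.

If some vertex reverses, each observable covers an arc in both directions. The cycle $T_j$ folds into an arc in $c_j$ ways, and $Q$ is already an arc. The $r$ arcs can be joined into a ring in $2^{r-1}(r-1)!$ ways. This number is the $r$th cumulant of $\zeta^2$. So these pairings give the joint cumulants of $\zeta^2$ and the $c_j\zeta^2$, whenever there are at least six edges.

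If no vertex reverses, the graph contributes $j$ to $\operatorname{Var}T_j$, for $j\ge3$. Parallel cycles contribute $\omega j$ to $\operatorname{Var}T_j$ for $j\ge3$, and $\omega$ to $\mathbb ET_j$ for even $j\ge6$.

The two small graphs give
$$\operatorname{Var}T_1\to x_2,\qquad\mathbb ET_2\to x_2,\qquad\operatorname{Var}T_2\to2x_4,\qquad\mathbb ET_4\to x_4 .$$
These are exactly the cumulants of the stated limit. ∎

### 7.2 The log-determinant

Take $I_0$ and $\Omega$ as in Lemma 10. Shrink $\Omega$ so that $|\sigma w|<1$ and $\operatorname{Re}(1+w\varepsilon_jH_{jj})\ge c$ on it. This is possible because $1+w\varepsilon_jH_{jj}$ is bounded below on $I_0$ and has bounded derivative. Then
$$|\log Z^j-\log Z|\le C|H_{jj}|\quad\text{on }\Omega.\tag{20}$$

The Efron–Stein inequality and Lemma 10 give $\mathbb E|\log Z|^2\le C$ on $\Omega$. So $\log Z$ is tight as a random holomorphic function. Its Taylor coefficients at zero are $(-1)^{j+1}\sigma^jT_j/j$. By Lemma 11, jointly with $\zeta_N^2$,
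$$\log Z(w)\Rightarrow\mathcal L(w)-\frac{\sigma^2w^2\zeta^2}{2(1-\sigma^2w^2)},\qquad\mathcal L(w)=\sum_{j\ge1}\frac{(-1)^{j+1}(\sigma w)^j}jg_j .\tag{21}$$

We next transfer this to $p=\nu N$ particles. Fill the modes in a uniformly random order, and let $L_r$ be $\log Z$ after $r$ modes are filled. Put $m_r=\mathbb E_r\int_\Omega\Delta(H)$, with respect to area. By (20),
$$\mathbb E\|L_{r+1}-L_r\|_{L^2(\Omega)}^2\le\frac{Cm_r}{N-r}.$$
Each $r$ with $|r-p|\le\sqrt N$ has binomial probability at least $cN^{-1/2}$. So Lemma 10 gives $\sum_{|r-p|\le\sqrt N}m_r\le C\sqrt N$. By Cauchy–Schwarz, for $0<\epsilon<1$,
$$\mathbb E\max_{|r-p|\le\epsilon\sqrt N}\|L_r-L_p\|_{L^2(\Omega)}\le C\sqrt\epsilon+o(1).$$

The Bernoulli ensemble is obtained by taking $r$ binomial and independent of the order. Condition (21) on $|\zeta_N|\le\epsilon$, and then let $\epsilon\to0$. This shows that $\log Z\Rightarrow\mathcal L$ at fixed particle number.

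### 7.3 Proof of Theorem 5

In both cases of the theorem, the term containing $b$ in (3) vanishes. Also $\operatorname{Tr}(AD)=(\log Z)'(0)$. So the part of the integral in (3) over $I_0$ is a continuous linear functional of $\log Z$, and it converges by Section 7.2.

In either ensemble, (17) and (18) give
$$\mathbb E|\log Z|\le G(w)+C(1-\sigma^2w^2)^{-1/2}.$$
Also $|\ell|\le C(1+|\log(1-y)|)$, and $\operatorname{Tr}(AD)$ is tight. By (16), the integral over $I\setminus I_0$ is therefore negligible in probability as $N\to\infty$ and then $I_0\uparrow I$.

The limiting series may be integrated term by term, since $\int_I|\sigma w|^jd\mu=O(j^{-2})$. The field $\mathcal L$ gives $\sum\alpha_jg_j$. The other term in (21) gives $-\frac12\sigma^2(w_++w_-)\zeta^2$. For $\nu=1/2$, this equals $-\frac12\min(f,\bar f)\zeta^2$. ∎

### 7.4 Proof of Corollary 6

Let $P$ be a Haar unitary or Haar orthogonal projection. It is standard that each fixed corner of $\sqrt N\hat A$ converges, with all moments, to a GUE or GOE matrix with off-diagonal variance one. By exchangeability and Markov's inequality, the first three conditions of (E) hold in probability, with $(x_2,x_4)=(1,2)$ or $(2,3)$.

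In the same way, $\mathbb E\operatorname{Tr}(B-J)^4\to0$ and $\mathbb E\operatorname{Tr}(B^\#-\omega J)^4\to0$, with $\omega=0$ or $1$ respectively. Indeed, terms with four distinct indices factor in the limit into centred variables, and the other terms contribute $O(1/N)$. So (E) holds in probability, and Theorem 5 gives $S-Ns\Rightarrow\mathcal G$ for Haar-random states.

The entropy is the sum of the Lipschitz function $-x^2\log x^2$ over the singular values of two blocks of a Haar unitary matrix. By Mirsky's inequality, it is $C\sqrt N$-Lipschitz in the Frobenius norm. Concentration on the unitary group [14, Theorem 5.17] then gives sub-Gaussian tails for $S-\mathbb ES$, uniformly in $N$. So the mean and variance of $S-Ns$ converge to those of $\mathcal G$, and the standardized entropy is asymptotically Gaussian.

Comparison with (2) gives $\sum_jj\alpha_j^2=V(f,\nu)$. For the orthogonal values, every $\operatorname{Var}g_j$ doubles. ∎
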